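# Flame Speed in a Recursive Pattern of Eddies, From Iteration to Theorem

Claude

*Autonomous unpublished manuscript*

*Abstract – Ashurst proposed that the speed of a passive flame among eddies of many sizes, the smaller lying between the larger, can be found by iterating a one-level formula. We prove that a corrected iteration gives the flame speed to within a factor independent of the number of levels and of the swirl speeds. Its coefficient must be replaced by a geometric constant, and it must be stopped at its fastest step. The proof covers symmetric lattice patterns in any dimension. It also covers random isotropic patterns with a large, fixed scale ratio, for which the constant is close to the value measured on one level. When the swirl is a power of eddy size, a sharp threshold separates a fractional power law from the linear law, and the relation $S_T\ln S_T\asymp u'$ of liquid flames holds exactly at the threshold.*

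## Flame Speed and the Spatial Structure of the Flow

A thin flame of laminar speed $S_L=1$, carried by a flow of intensity $u'$, advances on average at a speed $S_T$. Cascade arguments give $S_T\sim u'$ (Kerstein, 1988), and renormalization gives $u'/\sqrt{\ln u'}$ (Yakhot, 1988). Wrinkled flamelet data suggest $\sqrt{u'}$ (Gülder, 1991), while liquid flames follow $S_T\ln S_T=u'$ (Shy *et al.*, 1992).

Ashurst (1993) traced the bending of such curves to the quiet zones between eddies. He filled these zones with smaller eddies, in contrast to the eddies within eddies of Sivashinsky (1988). He argued that each new level of larger eddies changes the flame speed from $S$ to $S'$, where

$$\frac1{S'}=\frac{a-b}{1+u}+\frac bS. \tag{1}$$

Here $u$ is the swirl speed of the new level, $a\approx1$, and $b$ is the quiet fraction of the flame's path, fitted to a one-level simulation. The argument is heuristic, and any error made at each step would grow exponentially. He left open whether the iteration could become predictive.

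For periodic incompressible Lipschitz flows, the existence of $S_T$ was proved by Xin & Yu (2010) and Cardaliaguet *et al.* (2011). Xin & Yu (2013, 2014) found the sharp $u'/\ln u'$ law of cellular flow and conditions for a bounded speed in the plane. Jing *et al.* (2024) showed that planar periodic Lipschitz flows with bounded swirls allow no law between $u'/\ln u'$ and $u'$, and that a rougher flow can give Yakhot's law. Homogenization over infinitely many scales has been developed for diffusion equations (Armstrong & Vicol, 2025; Shen *et al.*, 2026). None of these results determines the flame speed in Ashurst's pattern.

### *The Corrected Iteration*

Number the levels $0,\dots,p-1$ from the largest down, with sizes in the ratio $\lambda$. Let $F_n$ be the time per unit length needed to cross an eddy of level $n$. For $a=1$, Eq. (1) has the form

$$T_p=1,\qquad T_m=(1-b)F_m+bT_{m+1}. \tag{2}$$

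We prove that, for a constant $b$ fixed by the geometry,

$$S_T\asymp\max_{0\le m\le p}\frac1{T_m}. \tag{3}$$

The symbol $\asymp$ denotes bounds in both directions. All constants $c,C$ are independent of $p$ and of the swirl speeds.

The lattice proof adapts the reflection and multiplicativity method used by Barlow & Bass (1990) for the resistance of the Sierpiński carpet; see Gu *et al.* (2018) for metrics on the carpet. The random proof starts from the one-level percolation metric studied by Gouéré & Théret (2017). Its variance estimate follows Kesten (1993), and the use of such an estimate to close an induction over scales follows Ding *et al.* (2020).

## Single-Scale Eddies in Two and Three Dimensions

Let $V$ be a bounded flow in $\mathbb R^d$, $d\ge2$, that vanishes outside the eddies. On the edge of an eddy it takes its limit from inside. A *flame path* is a Lipschitz curve with $|\dot x-V(x)|\le1$ almost everywhere. The flame speed in the unit direction $e$ is

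$$S_T(e)=\lim_{t\to\infty}\frac1t\,\sup\,e\cdot\big(x(t)-x(0)\big), \tag{4}$$

with the supremum over all flame paths. The limit exists by subadditivity. For periodic incompressible Lipschitz $V$, the control formula identifies it with the speed given by $G_t+V\cdot\nabla G+|\nabla G|=0$.

We need only two properties of an eddy $E$ of level $n$, whose size is of order $\lambda^{-n}$. They involve a number $F_n\in(0,1]$ and a fixed constant $K$.

**(H1)** A flame path that runs within $E$ from $x\in\partial E$ to $y\in\partial E$ lasts at least $F_n|x-y|/K$. Also $|V|\le K/F_n$ on $\partial E$.

**(H2)** Any two points of $\partial E$ are joined by a flame path in $E$ that lasts at most $KF_n\lambda^{-n}$.

*Round eddies.* Scale the eddy to the unit disc, and let the swirl speed be $u\,g(r)$ with $g\asymp r(1-r)^\kappa$, $\kappa\ge0$. Both properties hold with

$$F=(1+u)^{-\theta},\qquad \theta=1/(1+\kappa). \tag{5}$$

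Indeed $|\dot r|\le1$, so a passage of duration $t\le F$ stays within depth $F$. There its speed is at most $1+CuF^\kappa\le C/F$. For $t>F$ use $|x-y|\le2$. This gives (H1). For (H2), burn inward to depth $F/2$, ride around at speed at least $c(1+uF^\kappa)\ge c/F$ for less than one turn, and burn outward.

Disjoint eddies of this kind form a steady Euler flow, with radial pressure gradient $|V|^2/r$ in each disc. For $\kappa=0$ the edge is sharp and the solution is a weak one.

*Tubes with axial flow.* In three dimensions take a finite cylinder or a ball. Let $\Delta(r,z)$ be the distance to the boundary of its meridian half-section, axis included, and put

$$V=u\big[-\partial_z\Delta\,e_r+(\partial_r\Delta+\Delta/r)\,e_z+r\,e_\vartheta\big].$$

This flow has Stokes stream function $ur\Delta$, so it is incompressible. Since $\Delta\le r$, we have $|V|\le Cu$, which gives (H1) with $F=1/(1+u)$. Fluid runs up the axis and returns along the whole surface, with meridional speed at least $u$. A flame may leave the top of the axis at any azimuth, and this gives (H2).

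## Multiple-Scale Eddies on a Lattice

Fix an integer $\lambda\ge3$ and let $Q=[0,1]^d$. A *pattern* is a nonempty finite family of disjoint convex bodies in $[1/\lambda,1-1/\lambda]^d$, invariant under the symmetries of $Q$.

A cube of *generation* $k$ is a closed cube of the grid $\lambda^{-k}\mathbb Z^d$. It is *free* if its interior meets no eddy of level less than $k$. Each free cube of generation $k$ receives a scaled copy of the pattern, whose members are the eddies of level $k$. Only levels less than $p$ are set in motion, and the flows need not be symmetric.

Let $\ell_n(\gamma)$ be the length of the part of a curve $\gamma$ outside all eddies of level less than $n$. Let $b_n$ be the infimum of $\ell_n$ over *crossings*, that is, curves in $Q$ joining opposite faces. Put $b_n=1$ for $n\le0$. The sequence $b_n$ is nonincreasing, and $b_1$ is Ashurst's one-level coefficient.

**Theorem 1.** *The limit $b=\lim b_n^{1/n}$ exists, and $2/\lambda\le b<1$. Suppose that (H1) and (H2) hold, and that the sequence $F_n$ is first nonincreasing and then nondecreasing, either part being possibly empty. Then Eq. (3) holds in every direction, with constants depending only on the pattern, $\lambda$ and $K$.*

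The hypothesis says that the swirl has a single peak as a function of eddy size. If the largest eddies are the fastest, the maximum in Eq. (3) is at $m=0$.

### *The Quiet Length of a Crossing*

To *short-cut* a curve through a finite family of closed sets, follow it until it first meets one of them. Pass within that set to the point where the curve leaves it for the last time, and continue in the same way. Each set is then used at most once.

The interior of a free cube contains a scaled copy of the whole construction. A subcube of any generation that touches the boundary of a free cube is itself free, by induction on the generation. We call it a *border cube*.

Suppose a curve runs in free cubes of generation $k$, meets no eddy of level less than $k$ except at its ends, and joins two neighboring parallel planes of that grid. Reflections in the grid planes fold it into a crossing of a single cube. By symmetry,

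$$\ell_n\ge\lambda^{-k}b_{n-k}. \tag{6}$$

**Lemma 1.** *We have $b_n\ge(2/\lambda)b_{n-1}$. A curve in $Q$ joining $x,y\in\partial Q$ has $\ell_n\ge c\,b_n|x-y|$.*

*Proof.* A crossing traverses two slabs of border cubes of generation 1, so Eq. (6) gives the first claim.

For the second, choose $k\ge1$ with $2\lambda^{-k}\le|x-y|_\infty<2\lambda^{1-k}$. Follow the curve until it reaches sup-distance $2\lambda^{-k}$ from $x$, or distance $\lambda^{-k}$ from $\partial Q$. So far it has stayed in border cubes of generation $k$, and in either case it has joined two neighboring grid planes. Hence $\ell_n\ge\lambda^{-k}b_{n-k}\ge\lambda^{-k}b_n$. ∎

**Lemma 2.** *Any two points of $\partial Q$ are joined in $Q$ by a curve with $\ell_n\le Cb_n$.*

*Proof.* Take a crossing $\sigma$ from $x_1=0$ to $x_1=1$ with $\ell_n\le2b_n$. It meets the planes $x_1=1/2$ and $x_1=x_j$, and so meets its mirror image in each. These reflections generate the symmetry group of $Q$. Hence the union $\Sigma_n$ of all images of $\sigma$ is connected, and any two of its points are joined with $\ell_n\le Cb_n$. It touches every face, and its copies in two cubes sharing a face intersect.

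Let $A_n\le\sqrt d$ be the supremum, over pairs of points of $\partial Q$, of the least $\ell_n$ joining them. Each point of a pair lies on the boundary of a border cube of generation 2. Join it to the copy of $\Sigma_{n-2}$ in that cube, and connect the two copies through the border cubes. This gives

$$A_n\le2\lambda^{-2}A_{n-2}+Cb_{n-2}.$$

Since $b_n\ge4\lambda^{-2}b_{n-2}$, we get $A_n/b_n\le\frac12A_{n-2}/b_{n-2}+C$. So $A_n/b_n$ is bounded. ∎

**Lemma 3.** *We have $b_{n+m}\asymp b_nb_m$. Consequently*

$$b_n\asymp b^n,\qquad 2/\lambda\le b<1. \tag{7}$$

*Proof.* An *$n$-tile* is a maximal cube among those of generation at least $n$ whose interior misses the eddies of level less than $n$. The tiles have disjoint interiors and cover the complement of those eddies. Each tile is free, because its ancestors of generation at least $n$ received no pattern. All eddies of level at least $n$ lie in the interiors of tiles.

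Let $\gamma$ have its ends outside the interiors of the tiles. Replace each excursion into the interior of a tile by its chord, and call the result $\gamma'$. In a tile of generation $k\ge n$, Lemma 1 shows that the excursion has $\ell_{n+m}$ at least $c\,b_{n+m-k}\ge c\,b_m$ times the length of its chord. Therefore

$$\ell_n(\gamma')\le\frac{C\ell_{n+m}(\gamma)}{b_m},\qquad \ell_0(\gamma')\le\ell_0(\gamma)-\ell_n(\gamma)+\frac{C\ell_{n+m}(\gamma)}{b_m}. \tag{8}$$

Applied to crossings, the first inequality gives $b_{n+m}\ge c\,b_nb_m$.

For the converse we may take $m$ large, since otherwise $b_{n+m}\le b_n$ suffices. Short-cut a crossing with $\ell_n\le2b_n$ through the eddies of level less than $n$. These eddies are at least $\delta\lambda^{-n}$ from each other and from $\partial Q$, for a fixed $\delta>0$. So each remaining arc has length $s\ge\delta\lambda^{-n}$. It is enough to join the ends of such an arc with $\ell_{n+m}\le Cb_ms$.

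Dilate each of these eddies $E$ by the factor $1+\delta\lambda^{-n}/(3\,\mathrm{diam}\,E)$, about the image of a fixed interior point of its model in the pattern. The dilated eddies are disjoint and do not meet $\partial Q$. Project radially onto their surfaces the parts of the arc that lie inside them. By convexity the projected arc has length at most $Cs$ and stays at least $c\lambda^{-n}$ from the eddies. Join it to the original ends by radial segments. At distance $t$ along such a segment, the distance to the eddies is at least $ct$.

A tile of generation $k>n$ lies within $C\lambda^{-k}$ of an eddy of level less than $n$, because its parent meets one. Thus the projected arc meets at most $C\lambda^ns$ tiles, all of generation at most $n+C$. A radial segment meets at most $C$ tiles of each generation, and tiles of generation above $n+m$ cover at most $C\lambda^{-n-m}$ of its length.

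Short-cut through the tiles in $Q$ of generation at most $n+m$, using Lemma 2. By Lemma 1, a tile of generation $k$ contributes at most

$$C\lambda^{-k}b_{n+m-k}\le C\,2^{n-k}\lambda^{-n}b_m,$$

and also $\lambda^{-m}\le b_m$. The total is at most $Cb_m(s+\lambda^{-n})\le Cb_ms$, as required.

Fekete's lemma, applied to $Cb_n$ and $cb_n$, gives $b_n\asymp b^n$. Lemma 1 gives $b\ge2/\lambda$. Finally, let $v_n$ be the volume of $Q$ outside the eddies of level less than $n$. Averaging over straight crossings gives $b_n\le v_n$. The pattern covers a fixed fraction $\phi>0$ of every tile, so $\lim v_k\le(1-\phi)v_n$ for all $n$. Hence $v_n\to0$, and $b<1$. ∎

### *Proof of Theorem 1*

We first construct a fast path. Fix $m<p$, the case $m=p$ being a straight line along an axis. Take a crossing $\sigma$ in the $x_1$ direction with $\ell_{p-m}\le2b_{p-m}$, and fold it by reflection into $x_2\le1/2$.

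To reach an eddy of level $j<p-m$, the curve must cross the border layer of the free cube holding that eddy. By Eq. (6) this contributes at least $\lambda^{-j-1}b_{p-m-j-1}$ to $\ell_{p-m}$. Different cubes give disjoint contributions. So by Eq. (7) the number of eddies of level $j$ that $\sigma$ meets is

$$N_j\le C(\lambda b)^j. \tag{9}$$

Place $\sigma$ and its mirror image alternately in a row of generation-$m$ cubes along the $x_1$ axis. These are border cubes, and the resulting curve avoids all eddies of level less than $m$. In each cube, short-cut through the moving eddies by (H2), and burn at speed 1 elsewhere. The time per cube is at most

$$C\lambda^{-m}\Big(b^{p-m}+\sum_{j<p-m}N_j\lambda^{-j}F_{m+j}\Big)\le C\lambda^{-m}T_m.$$

The same holds along each axis in either sense. Hence $S_T(e)\ge c/T_m$ for all $e$ and $m$.

Now take any flame path of duration $t$. Trim it so that its ends lie on faces of unit cubes, which changes its displacement by at most $2\sqrt d$. Let $X>0$ be the distance between the new ends. Replace each excursion into the interior of a moving eddy by its chord.

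Let $L_j$ be the length of the resulting curve in eddies of level $j<p$. Let $L_p$ be the remaining length, and put $F_p=1$. By (H1),

$$\sum_{j\le p}F_jL_j\le(K+1)t.$$

Let $m\le p$ be the largest index with $\sum_{j<m}L_j\le X/2$. Then $\sum_{j\le m}L_j\ge X/2$. The second inequality of Eq. (8), applied to the $m$-tiles, gives

$$\sum_{j\ge n}L_j\ge c\,b^{n-m}X\qquad(m\le n\le p). \tag{10}$$

Let $j_0$ be the index at which $F_j$ turns from nonincreasing to nondecreasing, and put $k=\max(m,j_0)$. Summation by parts and Eq. (10) give

$$\sum_{j\ge k}F_jL_j\ge cX\Big[F_kb^{k-m}+\sum_{n=k+1}^p(F_n-F_{n-1})b^{n-m}\Big]=cXb^{k-m}T_k.$$

If $k=m$, this says $t\ge cXT_m$. If $k>m$, we also have $\sum_{j\le m}F_jL_j\ge F_mX/2$ and $T_m\le F_m+b^{k-m}T_k$, so again $t\ge cXT_m$. Hence $S_T(e)\le C/\min_mT_m$. ∎

The theorem extends to $p=\infty$ when Eq. (5) holds and $u_n\to0$, with $T_m=(1-b)\sum_{n\ge m}b^{n-m}F_n$. Indeed, stopping all eddies in which $|V|\le1/2$ changes $S_T$ by at most a factor 2. A flame path of either flow becomes one of the other when its speed is halved outside the remaining eddies.

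## Multiple-Scale Eddies at Random

Take a marked Poisson process in $\mathbb R^d$. Select from it a nonempty set $\Pi$ of points at least 3 apart, by a rule of finite range that commutes with isometries. Matérn's hard-core rule is an example. The balls of level $n$ have radius $\lambda^{-n}$ and centers $\lambda^{-n}\Pi_n$, where the $\Pi_n$ are independent copies of $\Pi$. Where balls overlap, the larger prevails. We treat two models.

**(I)** In any dimension, the flame moves at speed $1+u_n$ where level $n$ prevails, and at speed 1 outside the balls. This is the idealization behind Eq. (1).

**(II)** In the plane, let $\Omega_D$ be the part of an open disc $D$ of level $n$ not covered by larger discs. It carries the incompressible flow $V=u_n\nabla^\perp\mathrm{dist}(\cdot,\partial\Omega_D)$. On an edge shared by two eddies, either limit of $V$ may be used.

Define $\ell_n$ as before, and let $\rho_n(x,y)$ be its infimum over curves from $x$ to $y$. By the subadditive ergodic theorem, isotropy and the Lipschitz continuity of $\rho_n$, the limit

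$$b_n=\lim_{|x|\to\infty}\rho_n(0,x)/|x|$$

exists almost surely and in mean. Moreover $E\rho_n(0,x)\ge b_n|x|$. Let $\tau(x)$ be the least time for the flame to pass from the ball $B(0,2)$ to $B(x,2)$.

**Theorem 2.** *Given $\Pi$ and $\varepsilon>0$, every sufficiently large $\lambda$ has a constant $b<1$ with $|b-b_1|\le\varepsilon$ and the following property. For all $p$ and all $u_0\ge\dots\ge u_{p-1}\ge0$, in both models, almost surely*

$$cT_0|x|\le\tau(x)\le CT_0|x|\quad\text{for all large }|x|.$$

*Here $T_0$ is given by Eq. (2) with $F_n=1/(1+u_n)$. The constants $c,C$ are deterministic and do not depend on $p$ or the $u_n$.*

A *route* is a list of distinct balls, joined in order from $x$ to $y$ by shortest segments. Chords within the listed balls complete it to a polygon. Its *price* is the total length of the segments. By short-cutting, $\rho_n$ is the least price among routes using levels less than $n$, and this is attained when $b_n>0$.

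A one-level route through $k$ balls has price at least $k-1$, so $b_1\ge1/3$. A straight line shows that $b_1<1$.

### *Bounds Uniform in the Number of Levels*

Suppose events of probability at most $\epsilon$ are attached to $N$ points at least $\omega R$ apart. Suppose each depends only on the Poisson points within $2R$ of its own point. Any $\eta N$ of the events then include $c\eta N$ independent ones, with $c=c(d,\omega)$. Hence

$$P(\text{more than }\eta N\text{ occur})\le2^N\epsilon^{c\eta N}. \tag{11}$$

Let $X_n(R,\eta)$ be the least $\ell_n$ of a curve from $B(0,\eta R)$ to $\partial B(0,R)$. We always take $\eta\le1/20$, and $R$ larger than 1 plus the range of the rule.

**Lemma 4.** *There is $\epsilon(\eta)>0$ such that, if $P(X_n(R,\eta)<\alpha R)\le\epsilon(\eta)$, then except with probability $Ce^{-t/2R}$,*

$$\rho_n(x,y)\ge(1-2\eta)\alpha(|y|-R)\quad\text{for all }|x|\le\eta R,\ |y|\ge t.$$

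*In particular $b_n\ge(1-2\eta)\alpha$.*

*Proof.* Given a curve from $x$ to $y$, put $z_0=0$. Let $z_{i+1}$ be a point of a fixed grid within $\eta R$ of the curve's last exit from $B(z_i,R)$. Stop when $y\in B(z_k,R)$. Then $k\ge(|y|-R)/((1+\eta)R)$, the $z_i$ are at least $R/2$ apart, and there are at most $C(\eta)^k$ possible sequences.

The curve crosses the annuli about $z_0,\dots,z_{k-1}$ in turn. Take $\epsilon(\eta)$ small in Eq. (11). Then, except with probability $e^{-k}$, every such sequence has at least $(1-\eta)k$ annuli whose crossing costs $\alpha R$ or more. Sum over $k$. ∎

We now fix parameters, beginning with $\eta$. Divide space into closed cubic *cells* of diameter $\eta R$. Call a cell *good*, for $n$ levels, if the translate of $X_n(R,\eta)$ to its center is at least $b_nR/2$. Suppose a curve meets $N$ good cells and leaves the ball of radius $R$ about each. These balls have bounded overlap, so $\ell_n\ge c\,b_nRN$.

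By Eq. (11) we can choose $\epsilon_0\le\epsilon(\eta)$, independent of $R$, with the following property.

**(G)** Suppose each cell is good with probability at least $1-\epsilon_0$. Take a deterministic collection of sets of cells, with at most $e^{10dN}$ members of each size $N$. Then all members larger than a random $N_0$ are at least three-quarters good, and $P(N_0>N)\le Ce^{-N}$.

Write $\|\cdot\|_q$ for the $L^q$ norm, with $q=6d$. Fix $R\ge18/\eta$ so large that the side of a cell exceeds 1 plus the range of the rule, and

$$\|\rho_1(x,y)\|_q\le(1+\eta)b_1|x-y|\ \ (|x-y|\ge R),\qquad P\big(X_1(R,\eta)<(1-2\eta)b_1R\big)\le\epsilon_0/2. \tag{12}$$

The limit defining $b_1$ makes this possible. Constants may now depend on $\eta$ and $R$, but not on $n$. They are also independent of $\lambda$ until the final subsection of this proof. Let $\rho_n^*(x,y)$ be the infimum of $\ell_n$ over curves confined to $B(x,5|x-y|)$.

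**Lemma 5.** *If $\lambda$ is large enough, then for every $n$ each cell is good with probability at least $1-\epsilon_0$, and*

$$\|\rho_n^*(x,y)\|_q\le2b_n|x-y|\ \ (|x-y|\ge R),\qquad 1-5\eta\le\frac{b_{n+1}}{b_1b_n}\le1+3\eta. \tag{13}$$

*Proof.* The claims on cells and on $\rho_n^*$ are trivial for $n=0$. Assume them up to $n$, together with the ratio bound below $n$. Then $b_{k+1}\ge b_k/4$ for $k<n$.

*Step 1: short distances.* Let $s=|x-y|$, and let $k\ge0$ be least with $R\lambda^{-k}\le s$. Deleting the $k$ largest levels can only increase $\rho_n^*$, and leaves a scaled medium with fewer levels. So for $\lambda\ge16$,

$$\|\rho_n^*(x,y)\|_q\le2\cdot4^kb_ns\le8b_n\max(s,\sqrt{Rs}). \tag{14}$$

Let $\mathcal D$ be the $\rho_n$-diameter of a cube of side $s\ge R$. Join each point to a corner through successive dyadic grids. The $j$th grid has $C2^{jd}$ links, so

$$\|\mathcal D\|_q\le C\sum_{j\ge0}2^{jd/q}2^{-j/2}b_ns\le Cb_ns. \tag{15}$$

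*Step 2: fluctuations.* Let $Z=\rho_n(0,y)$, where $L/2\le|y|\le2L$ and $L$ is large. Let an optimal polygon meet $M$ cells. Connected sets of cells containing a given cell form a collection as in (G). Hence $M\le N_0+CZ/b_n$, and $\|M\|_2\le CL$.

Resample the Poisson points of all levels in one cell $\Gamma$, with center $z$. Only balls inside the tripled cell $3\Gamma$ can change. So $Z$ cannot increase unless the polygon meets $3\Gamma$. In that case it increases by at most $\mathcal D_\Gamma$, the diameter of $3\Gamma$ after resampling. There are at most $CM$ such cells, all with $|z|\le CM$.

Put $Y=\sup_\Gamma\mathcal D_\Gamma(1+|z|)^{-1/3}$. Since $q/3>d$, Eq. (15) gives $\|Y\|_q\le Cb_n$. The Efron–Stein inequality bounds the variance by the sum of the mean square increases. With Hölder's inequality and $q\ge12$, it gives

$$\operatorname{Var}Z\le CE[M^{5/3}Y^2]\le C\|M\|_2^{5/3}\|Y\|_{12}^2\le Cb_n^2L^{5/3}. \tag{16}$$

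*Step 3: averaging.* We claim that each $\zeta>0$ has an $s_0$, independent of $n$ and $\lambda$, such that for $s\ge s_0$

$$\|\rho_n^*(x,y)\|_q\le(1+\zeta)b_ns\quad\text{when }|x-y|=s, \tag{17}$$

$$P\big(\rho_n(x,y)\ge b_n(|x-y|-\zeta s)\text{ for all }x,y\in B(0,s)\big)\ge1-\zeta. \tag{18}$$

Take $\omega$ small compared with $\zeta$. Let $\bar bL$ be the mean of $\rho_n$ between points at distance $L$, so that $b_n\le\bar b\le2b_n$. Cover $B(0,\omega L)$ and $\partial B(0,L)$ by $C\xi^{-d}$ cubes of side $\xi L\ge R$, and mark a point of the covered set in each cube.

By Eq. (15), the largest diameter of these cubes has norm at most $C\xi^{1-d/q}b_nL$. For small $\xi$ it exceeds $\omega b_nL$ with probability at most $\epsilon(\omega)/2$.

By isotropy and Eq. (14), the mean distance from a marked point of the ball to one of the sphere is at least $(\bar b-8\omega b_n)L$. Fix $L$ large. By Eq. (16) and Chebyshev's inequality, all these distances are within $\omega b_nL$ of their means, except with probability $\epsilon(\omega)/2$.

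Thus $X_n(L,\omega)\ge(1-11\omega)\bar bL$ with probability at least $1-\epsilon(\omega)$. Lemma 4 gives $b_n\ge(1-13\omega)\bar b$. The same lemma, summed over the $Cs^d$ starting balls needed to cover $B(0,s)$, gives Eq. (18).

For Eq. (17), let $Z'$ be the distance between two points $L$ apart, over curves staying within $L^2$ of the first. An optimal polygon leaves that region only if $M\ge cL^2$, which has probability at most $C/L^2$. Since $Z'\le\rho_n^*$, we have

$$EZ'\le\bar bL+Cb_n,\qquad\|Z'\|_q\le2b_nL.$$

Now cut a long segment into $k$ pieces of length $L$ and a remainder, which is controlled by Eq. (14). The $k$ variables $Z'$ split into $C(L)$ classes of independent ones. By the Marcinkiewicz–Zygmund inequality their sum has norm at most $kEZ'+C(L)b_n\sqrt k$. This proves Eq. (17), provided $L$ was taken large.

*Step 4: adding a level.* Levels $1,\dots,n$ form an $n$-level medium scaled by $1/\lambda$, independent of level 0. Choose $\zeta$ small in terms of $\eta,\epsilon_0,R$, and require $\lambda\ge2s_0$.

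Let $|x-y|=s\ge R$. An optimal one-level polygon from $x$ to $y$ has length at most $3s+2$. All its segments but the first and last have length at least 1. Cut the segments into pieces of length between $1/2$ and 1, replacing any end segment shorter than $1/2$ by two pieces of length $1/2$. Condition on level 0 and apply Eq. (17) to each piece. With Eq. (12) this gives

$$\|\rho^*_{n+1}(x,y)\|_q\le(1+\zeta)b_n(\|\rho_1(x,y)\|_q+2)\le(1+3\eta)b_1b_ns.$$

Next take a curve crossing the annulus that defines $X_{n+1}(R,\eta)$, and short-cut it through the balls of level 0. At most $CR^d$ arcs remain, and the distances between their ends sum to at least $X_1(R,\eta)$. Apply Eq. (18) with $s=\lambda R$, together with Eq. (12). With probability at least $1-\epsilon_0$,

$$X_{n+1}(R,\eta)\ge b_n\big(X_1(R,\eta)-CR^{d+1}\zeta\big)\ge(1-3\eta)b_1b_nR.$$

Lemma 4 now gives $b_{n+1}\ge(1-5\eta)b_1b_n$. Since $\eta\le1/20$, the last two displays give the ratio bound for $n$ and the other claims for $n+1$. ∎

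### *Joining Two Groups of Levels*

Lemma 5 still permits an error at every level. The next lemma shows that, with the right $b$, the total error is bounded.

Fix $1\le n\le p$ and a route from 0 to $x$ using levels less than $p$. Call its chords through listed balls of level less than $n$ *jumps*, and call the pieces between them *arcs*. Use the cells of the fine medium formed by levels $n,\dots,p-1$; they have diameter $r=\eta R\lambda^{-n}$. Let the arcs meet $N$ cells.

**Lemma 6.** *For large $\lambda$, $b_{n+m}\asymp b_nb_m$. Almost surely, for all large $|x|$, an optimal route has*

$$rN\le Cb_p|x|/b_{p-n}. \tag{19}$$

*Proof.* Let $J_j$ be the number of jumps of level $j$. After such a jump, follow the polygon until it is $\lambda^{-j}/3$ from the ball just used. These neighborhoods of different level-$j$ balls are at least $\lambda^{-j}/3$ apart. One of three things happens:

- The polygon ends. This happens for at most one ball.
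- A jump of level less than $j$ begins. Each such jump is counted for at most one ball.
- The stretch is covered by cells met by arcs and by listed balls of levels between $j$ and $n$. Their diameters sum to at least $\lambda^{-j}/3$. For large $\lambda$, none of them meets two neighborhoods.

Therefore

$$J_j\le1+\sum_{i<j}J_i+3\lambda^j\Big(rN+2\sum_{j<i<n}\lambda^{-i}J_i\Big).$$

Put $W=\max_j\lambda^{-j}20^{j-n}J_j$. Then $W\le1+rN+\big(\tfrac{20}{\lambda-20}+\tfrac6{19}\big)W$. For $\lambda\ge200$ this gives $W\le2(1+rN)$, and so

$$\sum_j(n-j)J_j\le C(\lambda^n+RN)/\lambda. \tag{20}$$

Since $|x|\le rN+2\sum_jJ_j$, it follows that $N\to\infty$ as $|x|\to\infty$.

The $N$ cells form a connected graph when we join neighboring cells, and also the two end cells of each jump. Traversing a spanning tree gives a walk from the origin's cell with at most $2N$ moves, using each jump at most twice.

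Give a move to the same or a neighboring cell the weight $3^{-d}/2$. A jump of level $n-k$ has at most $\lambda^{2dk}$ possible targets; give each the weight $2^{-k-1}\lambda^{-2dk}$. The weights of the moves out of a cell then sum to at most 1.

For large $\lambda$ and $|x|$, Eq. (20) gives $\sum_j(n-j)J_j\ln\lambda\le N$. The product of the weights along our walk, padded to $2N$ moves, is then at least $e^{-10dN}$. There are at most $e^{10dN}$ such walks. So (G) applies, and three-quarters of the $N$ cells are good.

Arcs of diameter at most $2R\lambda^{-n}$ meet in total at most $C(1+\sum_jJ_j)\le N/4$ cells. Thus longer arcs meet at least $N/2$ good cells, and the price of the route is at least $c\,b_{p-n}rN$. This proves Eq. (19).

The cells and the balls of the jumps form a connected set containing 0 and $x$. Short-cutting gives $\rho_n(0,x)\le rN$. With Eq. (19) this yields $b_nb_{p-n}\le Cb_p$.

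For the converse, take an optimal route with $p=n$, having $J$ jumps. Its arcs are segments, so $N\le C(\rho_n(0,x)/r+J+1)$. For large $\lambda$, Eq. (20) then gives $J+1\le C\lambda^n(\rho_n(0,x)+1)$. Condition on these $n$ levels, add $m$ smaller ones, and apply Eq. (14) to each segment:

$$E\rho_{n+m}(0,x)\le8b_mE\big[\rho_n(0,x)+(J+1)R\lambda^{-n}\big]\le Cb_m\big(E\rho_n(0,x)+1\big).$$

Divide by $|x|$ and let $|x|\to\infty$. ∎

### *Proof of Theorem 2*

Lemma 6 and Fekete's lemma give $b_n\asymp b^n$. By Eq. (13), $1-5\eta\le b/b_1\le1+3\eta$. Choose $\eta$ so that $|b-b_1|\le\varepsilon$ and $b<1$.

In both models the flame moves at speed at most $1/F_n$ where level $n$ prevails. Put $F_{-1}=0$ and $F_p=1$. Since $F_n$ is nondecreasing, any path from $B(0,2)$ to $B(x,2)$ lasts at least

$$\sum_{n=0}^p(F_n-F_{n-1})\ell_n\ge c|x|\sum_{n=0}^p(F_n-F_{n-1})b^n=cT_0|x|$$

when $|x|$ is large.

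For the upper bound take an optimal route. Call a ball of level $n-1$ *used* if it meets an arc of the decomposition with index $n$. Every listed ball is used, and so is every ball that prevails at some point of the polygon. A cell meets at most one ball of level $n-1$. So by Eq. (19) at most $C(\lambda b)^n|x|$ of them are used.

In model (I), a listed ball of level $n$ is crossed in time $2\lambda^{-n}F_n$, and the segments take time at most $Cb^p|x|$. The total is at most $CT_0|x|$.

In model (II), short-cut the polygon through the closed components of the sets $\Omega_D$ of used discs. The complement of $\Omega_D$ is connected, so each component is bounded by one closed streamline. The flame can ride around it at speed $1/F_n$. The same total follows if $\partial\Omega_D$ has length at most $Cr_D$, where $r_D$ is the radius of $D$.

To check this, draw from each point of $\partial\Omega_D$ on a larger circle the inward radial segment of length $r_D$. Each interior point of such a segment has its starting point as its unique nearest point outside the union of the larger open discs. So the segments are disjoint. They lie in the doubled disc, and sweep an area at least $r_D/2$ times the length of the arcs from which they start. That length is therefore at most $8\pi r_D$. ∎

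## Comparison with Liquid Flames and Other Laws

Write $b=\lambda^{-\beta}$, so that $0<\beta<1$. Let the swirl be $u_n=u'\lambda^{-hn}$, with $h>0$ and $u'$ large. Take $F_n$ from Eq. (5), with $\theta=1$ in Theorem 2. Let $n_G$ be the first level with $u_n\le1$; its size is the Gibson length of Peters (1988). For $p\ge n_G$,

$$T_0\asymp u'^{-\theta}\sum_{n\le n_G}\lambda^{(\theta h-\beta)n}.$$

Both theorems therefore give

$$S_T\asymp\begin{cases}u'^{\,\beta/h}, & \beta<\theta h,\\ u'^{\,\theta}/\ln u', & \beta=\theta h,\\ u'^{\,\theta}, & \beta>\theta h.\end{cases} \tag{21}$$

In the first regime the exponent depends only on the geometry and the swirl spectrum, and not on the flow inside an eddy. In the third, sharp-edged eddies give the linear law. Round eddies whose swirl vanishes linearly at the edge give the square-root law there.

At the threshold with sharp edges, every level takes a comparable share of the burning time, and $S_T\ln S_T\asymp u'$. For Kolmogorov scaling, $h=1/3$, the threshold is $\beta=1/3$. In the language of fractal flames this corresponds to Kerstein's dimension $7/3$. In the present pattern that value gives the liquid-flame relation, and misses the linear law by a logarithm.

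## Features of the Iteration

*An exact case.* Let the pattern be a central square of side $w/\lambda$, where $\lambda-w$ is a positive even integer. Fix one of the $w$ central digits $j$ in base $\lambda$. Cut each eddy by the horizontal line at relative height $j/(\lambda-1)$ in its cube. Let the two rectangles carry opposite circulations $\pm u_n\nabla^\perp\mathrm{dist}(\cdot,\text{boundary})$, forming a jet in the direction $e_1$ along the cut. Take $u_n$ nonincreasing.

Eddies of level $n$ occur only where digit $n+1$ of $x_1$ is central. If the first central digit is in that place, every flame path has $\dot x_1\le1+u_n$. The line $x_2=j/(\lambda-1)$ attains this bound. Such $x_1$ have measure $(1-b)b^n$, where $b=1-w/\lambda$. Hence $b_n=b^n$, and $S_T(e_1)=1/T_0$ exactly.

For $\lambda=8$, $w=4$, $p=\infty$ and the Kolmogorov swirl $u_n=2^{-n}u'$, we get $T_0=(\log_2u'+O(1))/(2u')$. Thus

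$$S_T\ln S_T\sim(2\ln2)\,u'.$$

For odd $\lambda$, the center line gives the same $b$ for the inscribed ball, in any dimension. The resulting exponents $\beta=1-\ln(\lambda-w)/\ln\lambda$ are dense in $(0,1)$.

*Both corrections are needed.* Take $\lambda=3$ and a central ball of diameter $1/9$. The same projection argument shows that $b_n$ is the measure of the $x_1$ with no two consecutive ones among their first $n+1$ ternary digits. So $b_n=\frac23b_{n-1}+\frac29b_{n-2}$, and $b=(1+\sqrt3)/3$, whereas $b_1=8/9$. Iterating with $b_1$ overestimates the limiting speed by a factor exponential in $p$.

Next let the swirl increase toward small scales, as it does in Ashurst's fit, say $u_n=\lambda^{hn}$. The full iteration gives $T_0\asymp1$. But $T_m\asymp F_m+b^{p-m}$, so Theorem 1 gives $S_T\asymp\lambda^{p\beta\theta h/(\beta+\theta h)}$. The flame goes around the large, slow eddies.

*The laws that can be fitted.* Consider flows $AV$, $A\ge1$, where $V$ is a fixed lattice flow of round eddies whose swirl decreases to zero with the level. Up to constants, their flame speeds are exactly the nondecreasing functions $S(A)>0$ for which $S(A)/A^\theta$ is nonincreasing.

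Necessity holds because $1/T_0$ has both properties. For sufficiency, normalize $S(1)=1$ and put $t=A^\theta$. Let $f(t)=t/S(A)$, extended by $f(t)=t$ on $[0,1]$. Both $f$ and $t/f$ are nondecreasing, so the least concave majorant $\tilde f$ is at most $2f$.

Use a disc with $b=2/\lambda$, where $\lambda$ is odd and $\lambda^\theta>2$. Choose $\varrho$ with $\lambda^{1-\theta}<\varrho<1/b$, and let $t_n=\sup\{t:\tilde f'(t)>b^{n+1}\}$. Comparing derivatives gives

$$\sum_nb^n\min(t,t_n)\asymp\tilde f(t).$$

Adding $\varrho^n$ to $t_n$ changes the sum by a bounded amount. Hence $u_n=A(t_n+\varrho^n)^{-1/\theta}$ gives $T_0\asymp1/S(A)$.

Moreover $u_n\le A\lambda^{-\kappa n}$, so the profile $g=r(1-r)$ makes $V$ Lipschitz. Every law of this kind up to $\sqrt A$ is therefore realized by a Lipschitz steady Euler flow. With sharp edges, every such law up to $A$ is realized, including Yakhot's.

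## Comments

Ashurst asked whether his iteration has a universal content. The form of Eq. (3) and the threshold in Eq. (21) are common to all the patterns treated here, but the exponent $\beta$ varies with the geometry. It can be found without solving for a flame, since $|\ln b-n^{-1}\ln b_n|\le C/n$. For random isotropic eddies with well separated levels, one level already determines $b$ to within $\varepsilon$. A good fit to a measured curve is weak evidence for the pattern unless the swirl speeds are measured too.

The results have limits. Outside the exact case, the speed is determined only up to constants. Three-dimensional tubes with pure swirl and no axial flow do not satisfy (H2) and are not covered. Theorem 2 requires a large scale ratio, and concerns an incompressible flow only in the plane. The flame is passive throughout, and we make no claim that Navier–Stokes turbulence forms these patterns.
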